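\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{\textbf{A sharp inequality for the number of tangents in topologically trivial families of curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giles Flores, Silva and Snoussi proved that the number of tangents is constant in a family of generically reduced curves whose Milnor number, multiplicity and $s$-invariant are constant. We prove an inequality between the variations of the $s$-invariant, the multiplicity and the number of tangents which holds in every topologically trivial family. For all possible multiplicity drops and numbers of tangents, equality is attained by a family of reduced curves. When $s$ is constant, we show that the hypothesis on the multiplicity can be removed, unless the special curve is the union of a singular branch and a transversal curve with one tangent. In particular, if the special curve has at least three tangents, topological triviality and the constancy of $s$ imply Whitney equisingularity. These results fail as soon as the Milnor number is allowed to drop by one.
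\end{abstract}

\section{Introduction}

As a set, the tangent cone of a germ of complex curve $C$ is a union of lines. Its topological type is therefore given by one integer, the number $\tau(C)$ of tangents of $C$. Zariski asked whether the embedded topology of a hypersurface determines the topology of its projectivized tangent cone \cite[Problem B]{Z}. This is classical for plane curves and false in general \cite{FB}. On the other hand, bi-Lipschitz equivalent germs always have homeomorphic tangent cones \cite{Sa}.

For space curves, $\tau$ can change in a topologically trivial family, and even in a Whitney equisingular one \cite[Ex.~4.13]{GSS}. To control it, Giles Flores, Silva and Snoussi introduced the invariant $s(C)$, the sum of the intersection numbers of the branches of a generic plane projection of $C$. Their main result \cite[Th.~4.5]{GSS} is that $\tau$ is constant in a family of generically reduced curves $X_t$ in which the Milnor number $\mu$, the multiplicity $m$ and the invariant $s$ are constant. Such a family is topologically trivial. We first drop the hypotheses on both $m$ and $s$.

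\begin{flushleft}
\textbf{Question 1:} \textit{How are the variations of $\tau$, $m$ and $s$ related in an arbitrary topologically trivial family?}
\end{flushleft}

For small $t\neq0$, put $a=\tau(X_0)$, $b=\tau(X_t)$, $\Delta m=m(X_0)-m(X_t)$ and $\Delta s=s(X_0)-s(X_t)$. We prove in Theorem \ref{main} that $\Delta m\geq a-b$ and
\begin{equation}\label{ineq}
\Delta s\ \geq\ (b-1)\,\Delta m+B(a,b),
\end{equation}
where
\[
B(a,b)=\binom{a-b}{2}\ \text{ if } a\geq b,\qquad
B(a,b)=\sum_{l=0}^{b-1}\left\lfloor \frac la\right\rfloor\ \text{ if } a\leq b.
\]
The bound is attained for all possible values of $a$, $b$ and $\Delta m$, even by families of reduced curves. The theorem of \cite{GSS} is the case $\Delta m=\Delta s=0$. We also obtain the complete list of the triples $(a,b,\Delta s)$ which occur, and the upper semicontinuity of $s-\binom{\tau-1}{2}$ in topologically trivial families (Corollary \ref{triples}).

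Example 4.12 of \cite{GSS} is a topologically trivial family with constant $s$ in which two tangents become one. So the hypothesis on $m$ cannot simply be deleted, and one is led to ask:

\begin{flushleft}
\textbf{Question 2:} \textit{In a topologically trivial family with constant $s$-invariant, when is the hypothesis on the multiplicity needed?}
\end{flushleft}

Theorem \ref{const} says that it is needed only when $X_0$ has the same shape as in that example: a singular branch together with a transversal curve having one tangent. For every other $X_0$ the number of tangents is constant. If such an $X_0$ has at least two tangents, the constancy of $m$ becomes a conclusion, and the family is Whitney equisingular.

The proof in \cite{GSS} combines the semicontinuity of intersection numbers with their lower bound by the product of the multiplicities. We use the same argument for pairs of branches which are transversal for $t\neq0$. It gives no positive lower bound for branches which are transversal at $t=0$ and become tangent, and these are the subject of Section \ref{secres}. There we rescale the family, as in the Newton--Puiseux algorithm, until the first branch starts to lose multiplicity. The branches then converge to curves parametrized by polynomials. We study these by a degree comparison, which is the simplest case of the method of approximate roots of Abhyankar and Moh \cite{AM}. Among later works, \cite{GSS2} gives a complete set of bi-Lipschitz invariants of a space curve, and \cite{BR} deduces Whitney equisingularity from the existence of a H\"older trivialization with exponent close to one. We know of no earlier improvement of \cite[Th.~4.5]{GSS}.

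\begin{flushleft}
\textbf{Question 3:} \textit{Can the hypothesis of topological triviality be weakened?}
\end{flushleft}

If $\mu$ is allowed to drop by one, then any change of $\tau$ between two values $\geq2$ can occur with $s$ constant (Example \ref{exmu}). The direct analogue for surfaces is also false (Example \ref{exsurf}). Two finer problems are not settled here: which values of $\Delta s$ above the bound occur when $\Delta m$ is prescribed too, and which analytic types of the shape described above admit a deformation that loses a tangent with $s$ constant.

Throughout, $t$ is the parameter of the family, ``for $t\neq0$'' means for all sufficiently small $t\ne0$, and two branches are called transversal if their tangents are distinct.

\section{Preliminary Results}

\subsection{Families of curves}

\begin{definition}
A \emph{family of generically reduced curves} is a reduced germ $(X,0)\subset(\C^n\times\C,0)$ of pure dimension two which contains the $t$-axis and satisfies the following conditions: the projection $p$ to the $t$-axis is flat, and in a good representative $p:X\to T$ every fiber $X_t$ is smooth outside the point $(0,t)$. If $X_0$ is reduced, we speak of a \emph{family of reduced curves}. The family is \emph{topologically trivial} if $X$ is homeomorphic to $X_0\times T$ over $T$. It is \emph{Whitney equisingular} if the smooth surface $X\setminus(\{0\}\times T)$ satisfies Whitney's conditions along $\{0\}\times T$.
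\end{definition}

All invariants of $X_t$ are taken at $(0,t)$. The Milnor number is that of \cite{BG,Gr}. We use the following known criteria.

\begin{theorem}\label{known}
Let $X$ be a family of generically reduced curves.

\noindent(a) {\rm(\cite[Th.~9.3]{Gr}; see also \cite[Th.~4.4]{FSS})} The family is topologically trivial if and only if $\mu(X_t)$ is constant and the fibers are connected, if and only if it has a weak simultaneous resolution. The last condition means that the normalization of $X$ is given by $r$ maps
\[
(\C^2,0)\to(X,0),\qquad (u,t)\mapsto(\varphi_i(u,t),t),\qquad \varphi_i(0,t)=0,
\]
such that, for every small $t$, the maps $\varphi_i(\cdot,t)$ are primitive parametrizations of the $r$ distinct branches of $X_t$.

\noindent(b) {\rm(\cite{SS}; see \cite[Th.~2.7]{GSS})} The family is Whitney equisingular if and only if it is topologically trivial and $m(X_t)$ is constant.
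\end{theorem}

\subsection{The invariants}

Let $C\subset(\C^n,0)$ be a generically reduced curve with branches $C^1,\dots,C^r$. A linear projection $\pi:\C^n\to\C^2$ is \emph{generic} for $C$ if its kernel contains no limit of secants of $C$. Such a projection is injective on $C$ and preserves the multiplicities of the branches. Two branches are tangent if and only if their images are. The topological type of $\pi(C)$ depends neither on $\pi$ nor on the coordinates (see \cite[Ch.~IV]{BGG}, \cite[Cor.~5.2]{NP} and \cite[Sec.~4.1]{GSS}).

\begin{definition}[{\cite[Def.~4.1]{GSS}}]
Let $I(C^i,C^j)$ be the intersection number of $\pi(C^i)$ and $\pi(C^j)$ for a generic projection $\pi$. The \emph{$s$-invariant} is $s(C)=\sum_{i<j}I(C^i,C^j)$. It is zero if $r=1$.
\end{definition}

The numbers $\tau$, $m$ and $s$ depend only on the reduced curve. We need two properties of $I$.
\begin{itemize}
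\item[(I1)] $I(C^i,C^j)\geq m(C^i)\,m(C^j)$, with equality if and only if the two branches are transversal.
\item[(I2)] If $C^j$ is smooth, then $I(C^i,C^j)$ is the least order, along a primitive parametrization of $C^i$, of a function vanishing on $C^j$.
\end{itemize}
The first is inherited from plane curves. For the second, take coordinates in which $C^j$ is the $x_1$-axis. Then $\pi(C^j)$ is a line whose equation pulls back to a generic linear combination of $x_2,\dots,x_n$.

\subsection{Reduction to plane branches}\label{secplane}

Let $X$ be topologically trivial. By \cite[Th.~3.5]{GSS}, there is one linear projection $\pi$ which is generic for $X_t$ for all small $t$. With $\varphi_i$ as in Theorem \ref{known}, write
\[
\gamma_i(u,t)=\pi\circ\varphi_i(u,t)=\sum_{\nu\geq1}c_{i\nu}(t)\,u^\nu,\qquad c_{i\nu}\in\C\{t\}^2 .
\]
Let $m_i$ be the multiplicity of the branch $i$ at $t=0$, and $m_i'\leq m_i$ its multiplicity for $t\neq0$. The tangent of the projected branch is spanned by $c_{im_i}(0)$ at $t=0$, and by $c_{im_i'}(t)$ for $t\neq0$. Hence the tangency of two branches does not depend on $t\neq0$. Moreover, two branches of constant multiplicity which are transversal at $t=0$ remain transversal. We denote by $\ell_i$ a nonzero linear form on $\C^2$ vanishing on $c_{im_i}(0)$.

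The intersection number of two plane branches with primitive parametrizations $\alpha(u)$ and $\beta(v)$ is $\dim_\C\C\{u,v\}/(\alpha(u)-\beta(v))$. Indeed, if $\beta=(v^e,\eta(v))$, both numbers equal $\ord_u\prod_{v^e=\alpha_1(u)}(\alpha_2(u)-\eta(v))$. So the intersection number $I_{ij}(t)$ of the branches $i$ and $j$ of $X_t$ is the multiplicity of $(u,v)=(0,0)$ as a solution of
\begin{equation}\label{meet}
\gamma_i(u,t)=\gamma_j(v,t).
\end{equation}
By conservation of number, for $t\neq0$ the difference
\[
\Delta_{ij}=I_{ij}(0)-I_{ij}(t)
\]
counts with multiplicities the other solutions of \eqref{meet} near the origin. It is independent of $t\ne0$ and nonnegative, as in \cite[Prop.~4.3]{GSS}. It vanishes if and only if all solutions $(u,v,t)$ of \eqref{meet} near the origin of $\C^3$ satisfy $u=v=0$. We have
\[
\Delta m=\sum_i(m_i-m_i'),\qquad \Delta s=\sum_{i<j}\Delta_{ij}.
\]

\section{The rescaled branches}\label{secres}

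We keep the notation of Section \ref{secplane}. The aim of this section is to bound $\Delta_{ij}$ from below for branches which become tangent.

\begin{definition}
The \emph{bending exponent} of the branch $i$ is
\[
\kappa_i=\min_{1\leq\nu<m_i}\ \frac{m_i\,\ord_t c_{i\nu}}{m_i-\nu}\ \in\ \mathbb{Q}_{>0}\cup\{\infty\}.
\]
Thus $\kappa_i=\infty$ if and only if $m_i=m_i'$.
\end{definition}

Fix a rational number $\kappa>0$. Choose positive integers $A$ and $N=A\kappa$ such that $n_i=N/m_i$ is an integer for every $i$. Suppose that $\kappa\leq\kappa_i$. Then $c_{i\nu}(\varepsilon^A)$ is divisible by $\varepsilon^{(m_i-\nu)n_i}$ for $\nu<m_i$. Therefore
\[
\Gamma_i(U,\varepsilon)=\varepsilon^{-N}\gamma_i(\varepsilon^{n_i}U,\varepsilon^A)
=\sum_{\nu\geq1}c_{i\nu}(\varepsilon^A)\,\varepsilon^{(\nu-m_i)n_i}\,U^\nu
\]
is holomorphic in a neighborhood of $\C\times\{0\}$. Put
\[
P_i(U)=\Gamma_i(U,0)=\sum_{\nu=1}^{m_i}p_{i\nu}U^\nu .
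\]
This is a polynomial map $\C\to\C^2$ of degree $m_i$, with leading coefficient $c_{im_i}(0)$ and with $P_i(0)=0$. By the definition of $\kappa_i$,
\begin{equation}\label{mono}
P_i \text{ is a monomial if and only if } \kappa<\kappa_i .
\end{equation}

\begin{lemma}\label{poly}
Let $P,Q:\C\to\C^2$ be polynomial maps of positive degrees $d$ and $e$, vanishing at $0$, whose leading coefficients are linearly independent. Let $\ell$ be a nonzero linear form vanishing on the leading coefficient of $Q$. Then the equation $P(U)=Q(V)$ has finitely many solutions. If $(0,0)$ is the only one, then $\ell\circ P$ is a constant multiple of $U^d$.
\end{lemma}

\begin{proof}
Take the two leading coefficients as a basis of $\C^2$, with coordinates $(x,y)$. Then $P_x$ is monic of degree $d$, $Q_y$ is monic of degree $e$, $\deg P_y<d$ and $\deg Q_x<e$. We may take $\ell=x$. Consider the polynomial
\[
f(x,y)=\prod_{Q_y(V)=y}\bigl(x-Q_x(V)\bigr)=x^e+\sum_{j=1}^{e}f_j(y)\,x^{e-j},
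\]
where the roots $V$ are counted with multiplicity. Its zero set is $Q(\C)$. As $y\to\infty$, the roots satisfy $Q_x(V)=O(|y|^{(e-1)/e})$, so $\deg f_j<j$. Thus $f=x^e+g$ with $\deg g\leq e-1$, and $f\circ P=P_x^e+g\circ P$ is monic of degree $de$. This gives the finiteness.

If $(0,0)$ is the only solution, then $f\circ P=U^{de}$. Hence $P_x^e-U^{de}$ has degree at most $d(e-1)$. Suppose that $P_x-U^d$ is nonzero, of degree $j$. Then $j\geq1$ because $P_x(0)=0$, and $P_x^e-U^{de}$ has degree $d(e-1)+j$. This is a contradiction.
\end{proof}

\begin{lemma}\label{transv}
Suppose that $\kappa\leq\min(\kappa_i,\kappa_j)$, that the branches $i$ and $j$ are transversal at $t=0$, and that $\Delta_{ij}=0$. Then $\ell_j\circ P_i$ is a constant multiple of $U^{m_i}$.
\end{lemma}

\begin{proof}
By Lemma \ref{poly}, it suffices to show that $P_i(U)=P_j(V)$ has no solution $(U_0,V_0)\neq(0,0)$. Such a solution would be isolated. By conservation of number, $\Gamma_i(U,\varepsilon)=\Gamma_j(V,\varepsilon)$ would then have solutions $(U_\varepsilon,V_\varepsilon)$ tending to $(U_0,V_0)$ as $\varepsilon\to0$. The points $(\varepsilon^{n_i}U_\varepsilon,\varepsilon^{n_j}V_\varepsilon,\varepsilon^A)$ with $\varepsilon\neq0$ would be solutions of \eqref{meet} tending to the origin, with $(u,v)\neq(0,0)$. This contradicts $\Delta_{ij}=0$.
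\end{proof}

For tangent branches, the curves $P_i(\C)$ and $P_j(\C)$ may coincide, and a different argument is required. The next lemma is used only for Question 2.

\begin{lemma}\label{tang}
Suppose that $\kappa\leq\min(\kappa_i,\kappa_j)$, that the distinct branches $i$ and $j$ are tangent at $t=0$, and that $\Delta_{ij}=0$. Let $\ell$ be a linear form, independent of $\ell_i$, such that $\ell\circ P_i$ and $\ell\circ P_j$ are monomials. Then $P_i$ is a monomial.
\end{lemma}

\begin{proof}
Use the coordinates $x=\ell_i$ and $y=\ell$. After multiplying the parameters of the two branches by constants, we have
\[
P_h(U)=\Bigl(\sum_{0<\nu<m_h}q_{h\nu}U^\nu,\ U^{m_h}\Bigr),\qquad h=i,j.
\]
The divisibility which makes $\Gamma_h$ holomorphic also shows that
\[
G_h(V,w,z)=w^{-N}\gamma_h\bigl(w^{n_h}V,(wz)^A\bigr)
\]
is holomorphic near $\C\times\{(0,0)\}$, and that
\[
G_h(V,0,z)=\Bigl(\sum_{0<\nu<m_h}q_{h\nu}\,z^{(m_h-\nu)n_h}V^\nu,\ V^{m_h}\Bigr).
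\]
Let $\zeta^{m_h}=1$. By the implicit function theorem, there is a germ $V_{h,\zeta}(w,z)$ at $(0,0)$, with $V_{h,\zeta}(0,z)=\zeta$, such that
\[
G_h\bigl(V_{h,\zeta}(w,z),w,z\bigr)=\bigl(\xi_{h,\zeta}(w,z),1\bigr)
\]
for a holomorphic germ $\xi_{h,\zeta}$. We have
\[
\xi_{h,\zeta}(0,z)=\sum_{0<\nu<m_h}q_{h\nu}\,\zeta^\nu z^{(m_h-\nu)n_h}.
\]

For $\zeta^{m_i}=1$, put $g=\xi_{i,\zeta}-\xi_{j,1}$. Then $g(0,0)=0$. A zero of $g$ with $w\neq0$ gives a solution of \eqref{meet} with $u=w^{n_i}V_{i,\zeta}\neq0$ and $t=(wz)^A$. Since $\Delta_{ij}=0$, there is no such zero near the origin. So the zero set of $g$ contains the origin and is contained in $\{w=0\}$. A holomorphic function of two variables has no isolated zero, hence $g(0,z)\equiv0$.

It follows that $\xi_{i,\zeta}(0,z)$ does not depend on $\zeta$. Comparing $\zeta=1$ with a primitive $m_i$-th root of unity gives $q_{i\nu}=0$ for $0<\nu<m_i$.
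\end{proof}

\begin{proposition}\label{rigid}
Let $i,j,h$ be three distinct branches with $\kappa_i<\infty$ and $\kappa_i\leq\min(\kappa_j,\kappa_h)$. Suppose that, at $t=0$, the branch $j$ is transversal to both $i$ and $h$.

\noindent(a) If $i$ and $h$ are transversal at $t=0$, then $\Delta_{ij}+\Delta_{ih}>0$.

\noindent(b) If $i$ and $h$ are tangent at $t=0$, then $\Delta_{ij}+\Delta_{ih}+\Delta_{jh}>0$.
\end{proposition}

\begin{proof}
Take $\kappa=\kappa_i$. By \eqref{mono}, $P_i$ is not a monomial.

(a) Suppose that $\Delta_{ij}=\Delta_{ih}=0$. By Lemma \ref{transv}, both $\ell_j\circ P_i$ and $\ell_h\circ P_i$ are multiples of $U^{m_i}$. As $\ell_j$ and $\ell_h$ are independent, $P_i$ is a monomial, a contradiction.

(b) Suppose that the three numbers vanish. By Lemma \ref{transv}, $\ell_j\circ P_i$ and $\ell_j\circ P_h$ are monomials. By Lemma \ref{tang}, so is $P_i$, again a contradiction.
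\end{proof}

\begin{corollary}\label{count}
Suppose that the branches $1,\dots,q$ are pairwise transversal at $t=0$ and have the same tangent for $t\neq0$. Then
\[
\sum_{i=1}^q(m_i-m_i')\geq q-1\qquad\text{and}\qquad\sum_{1\leq j<i\leq q}\Delta_{ij}\geq\binom{q-1}{2}.
\]
\end{corollary}

\begin{proof}
At most one of these branches has constant multiplicity, since two such branches would remain transversal. This gives the first inequality. Order the branches so that $\kappa_1\geq\kappa_2\geq\dots\geq\kappa_q$. Then $\kappa_i<\infty$ for $i\geq2$. By Proposition \ref{rigid}(a), for each $i\geq2$ there is at most one $j<i$ with $\Delta_{ij}=0$. So the second sum is at least $\sum_{i=2}^q(i-2)=\binom{q-1}{2}$.
\end{proof}

\section{The variation of the number of tangents}

\subsection{The inequality}

We can now answer Question 1. The function $B(a,b)$ was defined in the introduction.

\begin{theorem}\label{main}
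(a) Let $X$ be a topologically trivial family of generically reduced curves, with $\tau(X_0)=a$ and $\tau(X_t)=b$ for $t\neq0$. Then
\[
\Delta m\geq a-b\qquad\text{and}\qquad\Delta s\geq(b-1)\,\Delta m+B(a,b).
\]

\noindent(b) For all integers $a,b\geq1$ and $k\geq\max(0,a-b)$, there is a topologically trivial family of reduced curves with $\tau(X_0)=a$, $\tau(X_t)=b$ for $t\ne0$, $\Delta m=k$ and $\Delta s=(b-1)k+B(a,b)$.
\end{theorem}

\begin{proof}
Part (b) is proved in Examples \ref{exup} and \ref{exdown}. We prove (a).

Partition the branches into classes $S_1,\dots,S_b$ according to their tangent for $t\neq0$. Put
\[
M_\alpha=\sum_{i\in S_\alpha}m_i'\geq1,\qquad K_\alpha=\sum_{i\in S_\alpha}(m_i-m_i').
\]
Let $E_\alpha+1$ be the number of distinct tangents of the branches of $S_\alpha$ at $t=0$, and let $E=\sum_\alpha E_\alpha$. Each tangent of $X_0$ is counted at least once, so $E\geq a-b$. Apply Corollary \ref{count} to $E_\alpha+1$ branches of $S_\alpha$ which are pairwise transversal at $t=0$. This gives
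\begin{equation}\label{inside}
K_\alpha\geq E_\alpha,\qquad\sum_{i,j\in S_\alpha,\ i<j}\Delta_{ij}\geq\binom{E_\alpha}{2}.
\end{equation}
In particular $\Delta m=\sum_\alpha K_\alpha\geq E\geq a-b$.

Now let $i$ and $j$ lie in different classes. By (I1), $\Delta_{ij}\geq m_im_j-m_i'm_j'$, and the inequality is strict if the two branches are tangent at $t=0$. Let $H$ be the number of pairs in different classes which are tangent at $t=0$. The sum of the $\Delta_{ij}$ over all pairs in different classes is at least
\[
H+\sum_{\alpha<\beta}\bigl(K_\alpha M_\beta+K_\beta M_\alpha+K_\alpha K_\beta\bigr)\ \geq\ H+(b-1)\,\Delta m+\sum_{\alpha<\beta}E_\alpha E_\beta .
\]
We add \eqref{inside} and use the identity $\sum_\alpha\binom{E_\alpha}{2}+\sum_{\alpha<\beta}E_\alpha E_\beta=\binom E2$. The result is
\[
\Delta s\ \geq\ (b-1)\,\Delta m+\binom E2+H .
\]

If $a\geq b$, then $\binom E2\geq\binom{a-b}{2}=B(a,b)$.

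If $a\leq b$, choose one branch in each class. These $b$ branches are distributed among the $a$ tangents of $X_0$, say in groups of sizes $b_1,\dots,b_a\geq0$. Then $H\geq\sum_j\binom{b_j}{2}$. By convexity, this sum is smallest when the sizes differ by at most one, as they do for the residue classes of $0,1,\dots,b-1$ modulo $a$. For that partition the sum equals $B(a,b)$, because each $l$ is congruent to exactly $\lfloor l/a\rfloor$ smaller elements. Hence $H\geq B(a,b)$.
\end{proof}

\begin{corollary}\label{triples}
Let $a,b\geq1$ and $D$ be integers. There is a topologically trivial family of generically reduced curves with $\tau(X_0)=a$, $\tau(X_t)=b$ for $t\neq0$, and $\Delta s=D$ if and only if
\[
D\geq\binom{a-1}{2}-\binom{b-1}{2}\quad\text{when } a\geq b,\qquad\quad
D\geq\sum_{l=0}^{b-1}\left\lfloor\frac la\right\rfloor\quad\text{when } a\leq b .
\]
In particular, $s-\binom{\tau-1}{2}$ is upper semicontinuous in topologically trivial families.
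\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{main}(a) and the identity
\[
(b-1)(a-b)+\binom{a-b}{2}=\binom{a-1}{2}-\binom{b-1}{2}\qquad(a\geq b).
\]
Sufficiency is proved in Example \ref{exall}. For the last assertion, only the case $a<b$ remains, and there $\Delta s\geq0\geq\binom{a-1}{2}-\binom{b-1}{2}$.
\end{proof}

\subsection{Families with constant $s$-invariant}

Call a branch of a curve \emph{solitary} if no other branch has the same tangent. The following theorem answers Question 2.

\begin{theorem}\label{const}
Let $X$ be a topologically trivial family of generically reduced curves with $s(X_t)$ constant.

\noindent(a) If $X_0$ has one tangent, then so does $X_t$.

\noindent(b) If $X_0$ has at least two tangents, then exactly one of the following holds:
\begin{itemize}
\item[(i)] $X$ is Whitney equisingular and $\tau(X_t)$ is constant;
\item[(ii)] $m(X_t)$ is not constant, $X_0$ has exactly two tangents and a singular solitary branch, and $X_t$ has one tangent for $t\neq0$.
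\end{itemize}
\end{theorem}

\begin{proof}
Since $\Delta s=0$, Theorem \ref{main} gives $B(a,b)=0$ and $(b-1)\Delta m=0$. The first equality means that $b\leq a\leq b+1$. This proves (a).

Let $a\geq2$. If $\Delta m=0$, then $X$ is Whitney equisingular by Theorem \ref{known}(b). Moreover $a-b\leq\Delta m=0$, so $a=b$ and (i) holds.

If $\Delta m>0$, then $b=1$ and $a=2$. Choose a branch $i$ with $\kappa_i$ minimal. Then $\kappa_i<\infty$, so this branch is singular at $t=0$. Let $j$ be a branch transversal to it at $t=0$. If another branch $h$ were tangent to $i$ at $t=0$, Proposition \ref{rigid}(b) would give $\Delta s>0$. So $i$ is solitary and (ii) holds.
\end{proof}

For reduced curves, topological triviality is equivalent to the constancy of $\mu$ \cite[Th.~5.2.2]{BG}. We obtain:

\begin{corollary}
Let $X$ be a family of reduced curves with $\mu(X_t)$ and $s(X_t)$ constant. Suppose that $X_0$ has at least three tangents, or that $X_t$ has at least two tangents for $t\neq0$. Then $m(X_t)$ is constant, $X$ is Whitney equisingular, and the tangent cones of the fibers are homeomorphic.
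\end{corollary}

\subsection{Examples and Counterexamples}

To prove that the inequality is sharp for reduced curves, we must avoid embedded points in the special fiber. The following construction does this.

Let $\overline R=\prod_{i=1}^r\C\{u_i,t\}$. Given integers $\rho_i\geq1$, let $\mathfrak c=\prod_iu_i^{\rho_i}\C\{u_i,t\}$. For $\rho_i\leq\nu\leq2\rho_i$, let $z_{i\nu}\in\mathfrak c$ be equal to $u_i^\nu$ on the $i$-th factor and to $0$ on the others. Write $z$ for the collection of all the $z_{i\nu}$.

\begin{lemma}\label{constr}
Let $x,y\in\prod_iu_i\C\{u_i,t\}$. Suppose that $x^2$, $xy$ and $y^2$ belong to $\C\{t\}x+\C\{t\}y+\mathfrak c$, and that $x$ and $y$ are linearly independent over $\C$ modulo $\mathfrak c+t\overline R$. Then the image $X$ of the map $(x,y,z,t)$ is a topologically trivial family of reduced curves.
\end{lemma}

\begin{proof}
The coordinates $z_{i,\rho_i}$ and $z_{i,\rho_i+1}$ show that the map is finite, and that it is injective and immersive outside the lines $u_i=0$. So it is a weak simultaneous resolution, and Theorem \ref{known}(a) applies.

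The local ring $R\subset\overline R$ of $X$ contains $\mathfrak c$, because $u_i^{\rho_i}\C\{u_i,t\}$ is generated by the $z_{i\nu}$ as a module over $\C\{z_{i,\rho_i},t\}$. Modulo $\mathfrak c$, a power series in $x,y,z,t$ is a polynomial in $x,y$ over $\C\{t\}$. The first hypothesis therefore gives
\[
R=\C\{t\}+\C\{t\}x+\C\{t\}y+\mathfrak c .
\]
Suppose that $\lambda_0+\lambda_1x+\lambda_2y+c$ lies in $t\overline R$, with $\lambda_j\in\C\{t\}$ and $c\in\mathfrak c$. By the second hypothesis, every $\lambda_j$ vanishes at $t=0$, and then $c\in\mathfrak c\cap t\overline R=t\mathfrak c$. Thus $R\cap t\overline R=tR$. Hence $R/tR$ embeds in $\prod_i\C\{u_i\}$ and is reduced.
\end{proof}

\begin{example}\label{exup}
\textit{Equality in \eqref{ineq} for $a\leq b$ and any $\Delta m=k\geq0$.}

Put $d'=k+2$ and $d=2k+2$. Let $\bar l\in\{0,\dots,a-1\}$ be the residue of $l$ modulo $a$. Take the following $b$ branches:
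\[
\begin{array}{llll}
G: & x=u^d+tu^{d'}, & y=u^{d+1}, & \rho=d+2;\\[2pt]
L_l\ (1\leq l<b): & x=w, & y=(\bar l+lt)\,w, & \rho=2.
\end{array}
\]
Since $2d'=d+2$, the products $x^2,xy,y^2$ lie in $\mathfrak c$. At $t=0$, the functions $x$ and $y$ restrict to $u^d$ and $u^{d+1}$ on $G$. So Lemma \ref{constr} applies.

The multiplicity of $G$ drops from $d$ to $d'$, and the $L_l$ are smooth. Hence $\Delta m=k$. All tangents lie in the $(x,y)$-plane. That of $G$ has slope $0$, and that of $L_l$ has slope $\bar l+lt$. So $\tau(X_0)=a$, and for $t\neq0$ the $b$ branches are pairwise transversal.

At $t=0$, (I1) and (I2) give $I(G,L_l)=d+1$ if $\bar l=0$, and $I(G,L_l)=d$ otherwise. They also give $I(L_l,L_{l'})=2$ if $l\equiv l'$ modulo $a$, and $I(L_l,L_{l'})=1$ otherwise. Therefore $\Delta s$ is $(b-1)k$ plus the number of congruent pairs in $\{0,\dots,b-1\}$. That is, $\Delta s=(b-1)k+B(a,b)$.
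\end{example}

\begin{example}\label{exdown}
\textit{Equality in \eqref{ineq} for $a>b$ and any $\Delta m=k\geq a-b$.}

Put $e=k-(a-b)$, $d'=2e+1$ and $d=3e+1$. Take the following $a$ branches:
\[
\begin{array}{llll}
G: & x=u^d+t^3u^{d'}, & y=2tu^{d+d'}+t^4u^{2d'}, & \rho=2d;\\[2pt]
Q_j\ (1\leq j\leq a-b): & x=tv+jv^2, & y=v^2, & \rho=3;\\[2pt]
L_l\ (1\leq l<b): & x=0, & y=0, & \rho=1.
\end{array}
\]
We have $x^2-t^2y\in\mathfrak c$. Also $xy$ and $y^2$ lie in $\mathfrak c$, because $3d'\geq2d$. At $t=0$, we have $(x,y)=(u^d,0)$ on $G$ and $y=v^2$ on $Q_1$. So Lemma \ref{constr} applies.

At $t=0$, the $a$ branches are pairwise transversal, $G$ has multiplicity $d$, and each $Q_j$ has multiplicity $2$. For $t\neq0$, the branch $G$ has multiplicity $d'$, the $Q_j$ are smooth, and all of them are tangent to the $x$-axis. Hence $\tau(X_0)=a$, $\tau(X_t)=b$ and $\Delta m=e+(a-b)=k$. Each $L_l$ is smooth and transversal to all the other branches for every $t$. So the pairs containing some $L_l$ contribute $(b-1)k$ to $\Delta s$.

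For $t\neq0$, use the coordinates $x$ and $Z=(y-x^2/t^2,z)$. The components of $Z$ have order at least $2d$ on $G$, and at least $3$ on each $Q_j$. So $Q_j$ is a graph $Z=\phi_j(x)$ with $\ord\phi_j\geq3$. By (I2),
\[
I(Q_i,Q_j)\geq3,\qquad I(G,Q_j)\geq\min(2d,3d')=2d .
\]
At $t=0$ these two numbers are $4$ and $2d$, by (I1). Thus $\Delta s\leq(b-1)k+\binom{a-b}{2}$, and equality holds by Theorem \ref{main}(a).
\end{example}

\begin{example}\label{exall}
\textit{Every value of $\Delta s$ allowed by Corollary \ref{triples} occurs.}

The least value occurs by Examples \ref{exup} and \ref{exdown}. We show how to exceed it by any $e\geq1$. The families below are given by weak simultaneous resolutions, and their special fibers need only be generically reduced.

Let $a\geq b$. If $a>b$, start from Example \ref{exdown} with $k=a-b$. If $a=b$, start from the constant family of $b$ coordinate axes, and call one of them $G$. In both cases $\Delta s$ has its least value, and $G$ is smooth for all $t$. Its intersection number with each other branch is constant and at most $2$. Let $\varphi_G$ parametrize $G$. Introduce two new coordinates, vanishing on the old branches, and add the branch
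\[
G':\ u\mapsto\bigl(\varphi_G(u,t),\ tu^3,\ u^{3+e}\bigr).
\]
It agrees with $G$ modulo $u^3$. So it has the same tangent as $G$ and, by (I2), the same intersection numbers with the other branches. The number $I(G,G')$ drops from $3+e$ to $3$. Hence $\Delta s$ increases by $e$.

Let $a<b$, and let $\mathbf e_0,\dots,\mathbf e_{b-1}$ be a basis of $\C^b$. Take the $b$ smooth branches
\[
w\mapsto\bigl(w,\ (\bar l+lt)\,w,\ \psi_l(w)\bigr)\in\C^{2+b},\qquad0\leq l<b,
\]
where $\psi_l=w^2\mathbf e_l$ for $l\neq a$, and $\psi_a=w^2\mathbf e_0+w^{2+e}\mathbf e_a$. They are pairwise transversal for $t\neq0$, and they have $a$ tangents at $t=0$. At $t=0$, the pair $(0,a)$ has intersection number $2+e$, and the other congruent pairs have intersection number $2$. Hence $\Delta s=B(a,b)+e$.
\end{example}

\begin{example}
\textit{Case (ii) of Theorem \ref{const} occurs for every number of branches $r\geq2$ and for all multiplicities.}

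Let $C$ be a reduced curve in the plane $z=0$ of $\C^3$ whose Puiseux roots $y=\eta(x)$ all have order greater than $2$. The number of its branches and their multiplicities are arbitrary. For $e\geq2$, add to the constant family $C$ the branch
\[
F:\ v\mapsto(tv^{e-1},\ v^e,\ v^{e+1}).
\]
The resulting family is topologically trivial. It has two tangents at $t=0$ and one for $t\neq0$.

Up to a linear change in the target, a generic projection is $(x+\lambda z,\ y+\lambda'z)$. It leaves $C$ unchanged. On the image of $F$, the second coordinate has order $e$, and $\eta$ evaluated at the first coordinate has order greater than $2(e-1)\geq e$. So $I(F,C^j)=e\,m(C^j)$ for every $t$, and $s$ is constant. A family of reduced curves in case (ii) is given by Example \ref{exdown} with $a=2$ and $b=1$.
\end{example}

\begin{example}\label{exmu}
\textit{If $\mu$ drops by one, the constancy of $s$ does not control the number of tangents.}

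Let $a,b\geq1$, and let $X\subset\C^n\times\C$ be a family as in Theorem \ref{main}(b) with $k\geq1$. Put $N=\Delta s+2k\geq2$. Let $Y\subset\C^2\times\C$ be the family $y^2=x^{2N}(x+t)$. Every fiber of $Y$ has multiplicity $2$ and one tangent. From $t=0$ to $t\neq0$, the number $\mu(Y_t)$ passes from $2N$ to $2N-1$, and $s(Y_t)$ passes from $0$ to $N$.

Place $X_t$ and $Y_t$ in the two factors of $\C^n\times\C^2$, and let $W_t$ be their union. Since $\mathcal O_W=\mathcal O_X\times_{\C\{t\}}\mathcal O_Y$, this is a family of reduced curves. We have
\[
\mu(W_t)=\mu(X_t)+\mu(Y_t),\qquad s(W_t)=s(X_t)+s(Y_t)+2m(X_t).
\]
So $\mu$ drops by exactly one and $s$ is constant, while $\tau$ passes from $a+1$ to $b+1$. If $b\geq a+2$, we may take $k=0$ instead, since then $N=B(a,b)\geq2$. In that case the multiplicity is constant too.
\end{example}

\begin{example}\label{exsurf}
\textit{The direct analogue for surfaces is false.}

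In $\C^4$, let $X_t$ be the union of the smooth surfaces $\{z=w=0\}$ and $\{z=x^2+ty,\ w=y^2\}$. They meet only at the origin. Both components of the total space are smooth and contain the $t$-axis, so the family is Whitney equisingular. The intersection number of the two surfaces is $\dim_\C\C\{x,y\}/(x^2+ty,\,y^2)=4$ for every $t$. Nevertheless, the tangent cone is one plane for $t=0$ and a union of two planes for $t\neq0$. This refines \cite[Ex.~5.1]{GSS} by keeping the intersection number constant.
\end{example}

\end{document}
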